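\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\cS}{{\mathcal S}}

\title[Asymptotics of the essential dimension of modules]{Asymptotics of the essential dimension of modules over finitely generated algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

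\begin{document}

\begin{abstract}
We answer a question of Scavia by constructing a finitely generated wild algebra for which the essential dimension of modules of dimension at most $n$, divided by $n^2$, has no limit. We also prove that the limit exists for every triangular finite dimensional algebra, and we compute the essential dimension for tame algebras over an algebraically closed field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
By Drozd's theorem [Dr], a finite dimensional algebra over an algebraically closed field has finite, tame or wild representation type. The three cases differ in the number of parameters on which a module can depend.

Essential dimension makes this count precise. Let $A$ be a finitely generated algebra over a field $k$, and let $M$ be a finite dimensional module over $A_K=A\otimes_kK$ for a field extension $K/k$. Then $\ed(M)$ is the least transcendence degree over $k$ of a subfield of $K$ over which $M$ is defined. Put
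$$r_A(n)=\max\{\ed(M)\mid \dim_KM\leq n\},$$
where $K$ varies as well.

Scavia [Sc] showed that for a finite dimensional algebra over a perfect field the function $r_A$ is bounded, grows linearly, or grows quadratically, according as $A_{\bar k}$ has finite, tame or wild type. To distinguish algebras of the same type he introduced the invariants
$$a_1(A)=\lim_{n\to\infty}\frac{r_A(n)}{n}\quad(A_{\bar k}\text{ tame}),\qquad
a_2(A)=\lim_{n\to\infty}\frac{r_A(n)}{n^2}\quad(A_{\bar k}\text{ wild}).$$
He computed them for path algebras of quivers without relations. He posed their existence for an arbitrary algebra, which in [Sc] means a finitely generated one, as an open problem. A related question, on the growth of the dimensions of character varieties of finitely generated groups, appears in [Ra].

\subsection{}
Our main result is that $a_2(A)$ need not exist. For every field $k$ and all real numbers $0<\alpha\leq\beta\leq4\alpha$ we construct a finitely generated algebra $A$, with $A_{\bar k}$ wild, such that
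$$\liminf_{n\to\infty}\frac{r_A(n)}{n^2}=\alpha,\qquad
\limsup_{n\to\infty}\frac{r_A(n)}{n^2}=\beta$$
(Theorem \ref{main}). The oscillation comes from the difference between commutative and noncommutative deformations. Suppose that a simple module $E$ varies in a family with a large number $g$ of parameters. If the parameters can be replaced by arbitrary matrices, then $E^{\oplus m}$ deforms with about $gm^2$ parameters. If the matrices are forced to commute, then for large $m$ only about $gm^2/4$ parameters remain. We arrange this to happen in a sparse sequence of dimensions.

We also prove three positive results.

a) The limit $a_2(A)$ exists for every finite dimensional algebra such that the quiver of $A_{\bar k}$ has no oriented cycles, whatever the relations are. One may moreover adjoin any number of arrows which take part in no relation (Theorem \ref{triangular}).

b) For every finite dimensional algebra the upper and lower limits of $r_A(n)/n^2$ differ by at most $1/2$ (Theorem \ref{half}).

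c) If $k$ is algebraically closed and $A$ is tame, then $r_A(n)=\lfloor n/d\rfloor$, where $d$ is the least dimension with infinitely many isomorphism classes of modules. Thus $a_1(A)=1/d$ (Theorem \ref{tame}).

In the presence of relations the representation schemes are singular and reducible, and there is no general formula for their dimensions. We use instead an inequality for the scheme of iterated extensions of modules $E_1,\dots,E_N$. Deleting one of the $E_i$ lowers the dimension of this scheme, on average, by at most the fraction $2/N$ (Theorem \ref{deletion}). This gives a) and b), and also the upper bounds needed for the counterexample.

\subsection{}
The paper has three parts.

Part 1 reduces the study of $r_A$, up to an error of size $n$, to the dimensions of certain representation schemes. This material is essentially known. The comparison of essential dimension with the field of moduli is due to Biswas, Dhillon and Hoffmann [BDH] for sheaves; see [Sc] for modules. Counting parameters by means of modules with an endomorphism is standard in the theory of quivers [Ka]. We give proofs in the form that we need.

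Part 2 contains the deletion theorem and its consequences. The averaging over subsequences is the device by which Katona, Nemetz and Simonovits [KNS] proved the existence of Tur\'an densities. As a first application we bound the dimension of the variety of commuting tuples of matrices. More precise results on these varieties are in [LNS].

Part 3 treats tame algebras, then finite dimensional algebras, and finally the counterexample. The latter is a finitely generated subalgebra of an infinite product which contains the direct sum of the factors. This idea goes back to B.~H.~Neumann's examples in group theory [Ne].

\subsection{}
Some restricted forms of the problem remain open. We do not know whether a counterexample can be finitely presented. In particular, for finite dimensional algebras not covered by a) we prove only the estimate b). We also do not decide the existence of $a_1(A)$ over fields which are not algebraically closed.

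\part{Preliminaries on essential dimension}

\section{Representation schemes and fields of moduli}

Throughout, $k$ is a field. Unless stated otherwise, $k$-algebras are associative, unital and finitely generated, and modules are left modules of finite dimension. Transcendence degrees without a subscript are taken over $k$. We use the Krull--Schmidt theorem freely, as well as the Noether--Deuring theorem: modules which become isomorphic over a field extension are isomorphic.

Choose $s$ generators of an algebra $A$. The $A$-module structures on an $n$-dimensional space form a closed subscheme $\Rep_n(A)\subset\Mat_n^s$, on which $\GL_n$ acts by conjugation. For a $K$-point $x$ we write $M_x$ for the corresponding $A_K$-module, and $k(x)$ for the field generated by the coordinates of $x$. Recall that the dimension of an affine $k$-scheme of finite type is the maximum of $\trdeg k(x)$ over its points with values in fields.

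Let $M=M_x$ and put $e(M)=\dim_K\End(M)$. Denote by $Y_M\subset(\Mat_n^s)_K$ the scheme-theoretic image of the orbit map of $x$. Its formation commutes with extension of $K$. It is geometrically integral of dimension $n^2-e(M)$, and over an algebraically closed field the orbit is open and dense in it.

\begin{defi}
Fix a monomial order on the coordinate ring of $\Mat_n^s$. The field of moduli $F(M)\subset K$ is the field generated over $k$ by the coefficients of the reduced Gr\"obner basis of the ideal of $Y_M$. Put $p(M)=\trdeg F(M)$.
\end{defi}

\begin{lemma}\label{moduli}
Let $M=M_x$ be an $A_K$-module of dimension $n$, and put $F=F(M)$.

a) The field $F$ depends only on the isomorphism class of $M$, and does not change if $K$ is enlarged. If $M$ is defined over $K_0\subset K$, then $F\subset K_0$.

b) If $\sigma$ is a $k$-automorphism of $K$, then $F(\sigma M)=\sigma F$. If moreover $\sigma M\simeq M$, then $\sigma$ is the identity on $F$.

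c) We have $\trdeg k(x)\leq p(M)+n^2-e(M)$.

d) There exist an $A_F$-module $P$ and an integer $r\geq1$ such that $P_K\simeq M^{\oplus r}$.
\end{lemma}

\begin{proof}
Parts a) and b) follow from the uniqueness of the reduced Gr\"obner basis. By definition $Y_M=Y_K$ for a geometrically integral closed subscheme $Y\subset(\Mat_n^s)_F$. Since $x\in Y(K)$, we get c).

For d) let $\Omega$ be an algebraic closure of $K$. The points of $Y$ with coordinates separable algebraic over $F$ are dense in $Y_\Omega$. So the orbit of $x$ contains a point $y$ with coordinates in a finite separable extension $F'/F$. Let $\sigma:F'\to\Omega$ be an $F$-embedding. Then $\sigma y\in Y(\Omega)$ and $e(M_{\sigma y})=e(M)$. Hence the orbit of $\sigma y$ has dimension $\dim Y$, and so it is the orbit of $x$.

Let $P$ be the module $M_y$ with scalars restricted from $F'$ to $F$. Then $P_\Omega=\bigoplus_\sigma M_{\sigma y}\simeq M_\Omega^{\oplus[F':F]}$, and the Noether--Deuring theorem applies.
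\end{proof}

\section{The number of parameters}

\begin{prop}\label{edp}
For every $A_K$-module $M$ we have
$$p(M)\leq\ed(M)\leq p(M)+\dim M.$$
\end{prop}

\begin{proof}
The first inequality is Lemma \ref{moduli}a). Put $F=F(M)$. By Lemma \ref{moduli}d), each indecomposable summand $Q$ of $M$ is a summand of $P_K$ for some indecomposable $A_F$-module $P$. It is enough to show that $Q$ is defined over an intermediate field $F\subset K_0\subset K$ with $\trdeg_FK_0\leq\dim Q$.

Let $\Lambda=\End(P)$, let $\mathfrak r$ be its radical, and let $D$ be the division algebra $\Lambda/\mathfrak r$. Write $Q=\epsilon P_K$ for an idempotent $\epsilon\in\Lambda_K$, with image $\bar\epsilon\in D_K$. Since $P/\mathfrak rP$ is a nonzero left vector space over $D$, we have $\dim\bar\epsilon D_K\leq\dim Q$.

The left ideal $I=D_K\bar\epsilon$ is a $K$-point of the $F$-scheme of left ideals of $D$ of dimension $\dim I$. The tangent space at this point is
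$$\Hom_{D_K}(I,D_K/I)=\bar\epsilon(D_K/I),$$
which has dimension at most $\dim Q$. Therefore the residue field $K_0\subset K$ of the point satisfies $\trdeg_FK_0\leq\dim Q$.

We have $I=I_0\otimes_{K_0}K$ for a left ideal $I_0\subset D_{K_0}$. A retraction onto $I_0$ is a solution of a linear system over $K_0$ which is solvable over $K$. So $I_0$ is a direct summand, and it is generated by an idempotent. Lift this idempotent to an idempotent $\epsilon_0\in\Lambda_{K_0}$. The projective modules $\Lambda_K\epsilon_0$ and $\Lambda_K\epsilon$ agree modulo the nilpotent ideal $\mathfrak r_K$, hence they are isomorphic. Applying $\Hom_{\Lambda_K}(-,P_K)$ gives $Q\simeq(\epsilon_0P_{K_0})_K$.
\end{proof}

Put $A[z]=A\otimes k[z]$. A module over $A[z]$ is an $A$-module with an endomorphism.

\begin{defi}
We put
$$\delta_A(n)=\dim\Rep_n(A[z])-n^2,\qquad \mu_A(n)=\max_{0\leq m\leq n}\delta_A(m),$$
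where the empty scheme has dimension $-\infty$.
\end{defi}

These numbers do not change under extension of $k$. Also $\mu_A(n)\geq\delta_A(0)=0$.

\begin{prop}\label{rmu}
a) The number $\delta_A(n)$ is the maximum of $p(M)$ over all fields $K\supset k$ and all $A_K$-modules $M$ of dimension $n$.

b) We have $\mu_A(n)\leq r_A(n)\leq\mu_A(n)+n$.

c) We have $\delta_A(m+n)\geq\delta_A(m)+\delta_A(n)$.
\end{prop}

\begin{proof}
a) A point of $\Rep_n(A[z])$ is a pair $(x,\zeta)$ with $\zeta\in\End(M_x)$. By Lemma \ref{moduli}c),
$$\trdeg k(x,\zeta)\leq\trdeg k(x)+e(M_x)\leq p(M_x)+n^2.$$
Conversely, given $M$, let $x$ be the generic point of $Y_M$ and let $\zeta$ be a generic endomorphism of $M_x$. Then $\trdeg_KK(x,\zeta)=n^2$. Since $F(M)=F(M_x)$ lies in both $K$ and $k(x)$, we obtain $\trdeg k(x,\zeta)\geq p(M)+n^2$.

b) This follows from a) and Proposition \ref{edp}.

c) We may assume that $k$ is algebraically closed. Let $U$ be the open subset of $\Rep_m(A[z])\times\Rep_n(A[z])$ on which the two operators $z$ have no common eigenvalue. It is dense, because one can add a scalar to either operator. The direct sum defines a map
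$$\GL_{m+n}\times^{\GL_m\times\GL_n}U\to\Rep_{m+n}(A[z]).$$
Its fibres are finite, since each of the two summands is a sum of generalized eigenspaces of $z$. The source has dimension $\dim U+2mn$, which proves c).
\end{proof}

\part{Iterated extensions}

In this part $k$ is algebraically closed.

\section{Maurer--Cartan schemes}

Fix an algebra $B$, a finite set of generators of $B$, and a subalgebra $B_0\subset B$. Let $\bE=(E_1,\dots,E_N)$ be a sequence of nonzero $B$-modules, and put $|\bE|=\sum\dim E_i$. For $I\subset\{1,\dots,N\}$ we denote by $\bE_I$ the corresponding subsequence. We write $\bE\setminus i$ for the sequence with $E_i$ deleted.

\begin{defi}
The scheme $X(\bE)\subset\Rep_{|\bE|}(B)$ consists of the block upper triangular $B$-module structures on $E_1\oplus\dots\oplus E_N$ which have the given structures as diagonal blocks, and in which $B_0$ acts block diagonally. Put $\xi(\bE)=\dim X(\bE)$.
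\end{defi}

Thus a point of $X(\bE)$ is a strictly upper triangular matrix $\gamma=(\gamma_{ij})$ of linear maps $\gamma_{ij}:B/B_0\to\Hom_k(E_j,E_i)$ such that
$$\gamma(bb')=b\gamma(b')+\gamma(b)b'+\gamma(b)\gamma(b').$$
This is the Maurer--Cartan equation $d\gamma+\gamma^2=0$ in the Hochschild complex of $B$ relative to $B_0$. In other words, $X(\bE)$ parametrizes one-sided twisted complexes in the sense of [BoKa]. By the coordinates of $\gamma_{ij}$ we mean the matrix entries of its values on the generators.

\section{The deletion theorem and its consequences}

\begin{theo}\label{deletion}
Let $\bE$ be a sequence of length $N$.

a) We have $\sum_{i=1}^N\xi(\bE\setminus i)\geq(N-2)\,\xi(\bE)$.

b) For each $i$ the difference $\xi(\bE)-\xi(\bE\setminus i)$ is at most the dimension of the image of $X(\bE)$ under the projection to the $i$-th block row and the $i$-th block column.
\end{theo}

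\begin{proof}
Choose a point $\gamma$ of $X(\bE)$, with values in a field, such that $\trdeg k(\gamma)=\xi(\bE)$. Let $K_{\leq i}$ be the field generated over $k$ by the coordinates of the $\gamma_{ab}$ with $a<b\leq i$. Define $K_{\geq i}$ in the same way, using the pairs $i\leq a<b$. Put
$$c_i=\trdeg(K_{\leq i}/K_{\leq i-1}),\qquad c_i'=\trdeg(K_{\geq i}/K_{\geq i+1}).$$
Both towers lead from $k$ to $k(\gamma)$, so
\begin{equation}\label{chain}
\sum_ic_i=\sum_ic_i'=\xi(\bE).
\end{equation}

Fix $i$, and consider the composita $L=K_{\leq i-1}K_{\geq i+1}$ and $L'=K_{\leq i}K_{\geq i}$. We claim that
\begin{equation}\label{loss}
\xi(\bE)-\xi(\bE\setminus i)\leq\trdeg(L'/L).
\end{equation}

Divide the indices into those smaller than $i$, the index $i$, and those larger than $i$. The generators of $B$ then act at the point $\gamma$ by a tuple of matrices
$$\rho=\begin{pmatrix}\rho'&\lambda&\phi\\0&\rho_i&\nu\\0&0&\rho''\end{pmatrix}.$$
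The entries of $\rho',\rho''$ generate $L$. Together with the entries of $\lambda,\nu$ they generate $L'$.

Let $f$ be a noncommutative polynomial in the generators. The upper right block of $f(\rho)$ has the form $\ell_f(\phi)+q_f$. Here $q_f$ has entries in $L'$, and $\ell_f$ is the linear map over $L$ defined by
$$f\begin{pmatrix}\rho'&\psi\\0&\rho''\end{pmatrix}=
\begin{pmatrix}f(\rho')&\ell_f(\psi)\\0&f(\rho'')\end{pmatrix}.$$
Now let $f$ run over all polynomials whose image in $B$ lies in $B_0$; these include the relations of $B$. For each of them $\ell_f(\phi)+q_f=0$. Let $Z$ be the $L$-vector space of solutions of the homogeneous system $\ell_f(\psi)=0$. Then $\phi$ lies in an affine space of dimension $\dim Z$ defined over $L'$. Hence
$$\xi(\bE)\leq\trdeg L'+\dim Z.$$

On the other hand, let $\psi$ be a generic element of $Z$, with values in a purely transcendental extension of $L$. The tuple
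$$\begin{pmatrix}\rho'&\psi\\0&\rho''\end{pmatrix}$$
is a point of $X(\bE\setminus i)$, and its coordinates generate that extension. So
$$\xi(\bE\setminus i)\geq\trdeg L+\dim Z.$$
Subtraction gives (\ref{loss}).

We have $\trdeg(L'/L)\leq c_i+c_i'$. Summing (\ref{loss}) over $i$ and using (\ref{chain}) we obtain a). Part b) also follows from (\ref{loss}), since $L'$ is generated over $L$ by the entries of $\lambda$ and $\nu$.
\end{proof}

For $0\leq\theta\leq1$ we denote by $\bbE_\theta$ the expectation over a random subset $I\subset\{1,\dots,N\}$ which contains each index independently with probability $\theta$.

\begin{cor}\label{average}
a) For $2\leq m\leq N$ the average of $\xi(\bE_I)$ over all subsets $I$ with $m$ elements is at least $\frac{m(m-1)}{N(N-1)}\,\xi(\bE)$.

b) We have $\bbE_\theta\,\xi(\bE_I)\geq\theta^2\xi(\bE)$.
\end{cor}

\begin{proof}
Denote the average in a) by $\xi_m$. Applying Theorem \ref{deletion}a) to every subsequence of length $m$ gives $\xi_{m-1}\geq\frac{m-2}{m}\xi_m$. So a) follows by descending induction on $m$. The inequality in a) also holds for $m=0,1$. Since the expectation of $|I|(|I|-1)$ is $\theta^2N(N-1)$, we get b) for $N\geq2$. For $N\leq1$ both sides vanish.
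\end{proof}

The next lemma converts inequalities of this kind into convergence.

\begin{lemma}\label{sampling}
Let $\cS$ be a nonempty set of sequences of modules of dimension at most $\ell$, closed under passing to subsequences. Let $f$ be a real function on $\cS$ which vanishes on the empty sequence. Assume that there is a constant $c>0$ such that
$$f(\bE)\leq c|\bE|^2,\qquad \bbE_\theta f(\bE_I)\geq\theta^2f(\bE)-c\theta|\bE|$$
for all $\bE\in\cS$ and all $\theta$. Put $\varphi(n)=\sup\{f(\bE)\mid \bE\in\cS,\ |\bE|\leq n\}$. Then for $1\leq m\leq n$ and $0<\varepsilon<1$
$$\frac{\varphi(m)}{m^2}\geq\frac{\varphi(n)}{n^2}-2c\varepsilon-\frac cm-\frac{c\ell}{\varepsilon^2m}.$$
\end{lemma}

\begin{proof}
Let $|\bE|\leq n$ and put $\theta=(1-\varepsilon)m/n$. The random variable $T=|\bE_I|$ has mean at most $(1-\varepsilon)m$ and variance at most $\ell m$. If $T>m$, then $T-\bbE_\theta T\geq\varepsilon T$. Since $\varphi(m)\geq0$, for every $I$ we therefore have
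$$f(\bE_I)\leq\varphi(m)+c\varepsilon^{-2}(T-\bbE_\theta T)^2.$$
Taking expectations gives $\theta^2f(\bE)-cm\leq\varphi(m)+c\varepsilon^{-2}\ell m$. Now pass to the supremum over $\bE$, divide by $m^2$, and use $0\leq\varphi(n)\leq cn^2$.
\end{proof}

\section{Commuting matrices}

Let $C_g(m)=\Rep_m(k[t_1,\dots,t_g])$ be the scheme of $g$-tuples of commuting $m\times m$ matrices.

\begin{prop}\label{commuting}
For all $g\geq0$ and $m\geq1$,
$$\dim C_g(m)\leq\Big(\frac g4+14g^{2/3}\Big)m^2+gm.$$
\end{prop}

\begin{proof}
We may assume that $g\geq1$. By the theorem of Schur and Jacobson [Ja], a commutative subalgebra of $\Mat_m(k)$ has dimension at most $\lfloor m^2/4\rfloor+1$. So every commuting tuple lies in a linear subspace of this dimension. The Grassmannian of such subspaces has dimension at most $m^4$, whence
\begin{equation}\label{schur}
\dim C_g(m)\leq m^4+g(m^2/4+1).
\end{equation}

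Put $s=\lfloor g^{1/3}\rfloor+1$. Then $s\geq2$ and $g^{1/3}<s\leq2g^{1/3}$. It is enough to prove that
$$\dim C_g(m)\leq\Big(\frac g4+\frac{2g}{s}+3s^2\Big)m^2+gm.$$
For $m<s$ this follows from (\ref{schur}).

Let $m\geq s$, and take $B=k[t_1,\dots,t_g]$, $B_0=k$. Every commuting tuple is conjugate to an upper triangular one. The upper triangular commuting tuples with prescribed diagonal entries form a scheme $X(\bE)$, where $\bE$ consists of $m$ one-dimensional modules. There are $gm$ diagonal entries, so
$$\dim C_g(m)\leq m^2+gm+\max_{\bE}\xi(\bE).$$
If $|I|=s$, then $X(\bE_I)\subset C_g(s)$. Corollary \ref{average}a) and (\ref{schur}) give
$$\xi(\bE)\leq m^2\,\frac{s^4+g(s^2/4+1)}{s(s-1)}\leq m^2\Big(2s^2+\frac g4+\frac{2g}s\Big),$$
and the required bound follows.
\end{proof}

\part{Existence and non-existence of the limits}

\section{Tame algebras}

Let $k$ be algebraically closed. We call $A$ {\it tame} if, for every $n$, all but finitely many isomorphism classes of indecomposable modules of dimension $n$ occur in finitely many algebraic families parametrized by open subsets of the affine line.

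\begin{lemma}\label{tsen}
Let $A$ be tame, and let $N$ be an absolutely indecomposable $A_K$-module. Then $p(N)\leq1$, and $N$ is defined over $F(N)$.
\end{lemma}

\begin{proof}
Let $n=\dim N$, and let $\Omega$ be an algebraic closure of $K$. The decomposable modules in $\Rep_n(A)$ form the image of the $k$-scheme of modules with a nontrivial idempotent endomorphism. Tameness says that this image and the $\GL_n$-saturations of finitely many curves and points cover the $k$-points of $\Rep_n(A)$. By Chevalley's theorem they also cover the $\Omega$-points. So $N_\Omega$ is defined over a field $k(t)$ with $t\in\Omega$, and $p(N)\leq1$.

Put $F=F(N)$. By Lemma \ref{moduli}d) there is an indecomposable $A_F$-module $P$ with $P_\Omega\simeq N_\Omega^{\oplus r}$ for some $r\geq1$. By Tsen's theorem every finite dimensional division algebra over $F$ is commutative. So $\End(P)$ is commutative modulo a nilpotent ideal, and the same holds for $\End(P_\Omega)$. The latter algebra has the quotient $\Mat_r(\Omega)$. Hence $r=1$ and $P_K\simeq N$.
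\end{proof}

\begin{theo}\label{tame}
Let $A$ be a tame algebra over an algebraically closed field. Let $d$ be the least dimension in which there are infinitely many isomorphism classes of $A$-modules, or $d=\infty$ if there is none. Then $r_A(n)=\lfloor n/d\rfloor$ for all $n$. In particular $a_1(A)=1/d$.
\end{theo}

\begin{proof}
\noindent{\bf Lower bound.} Suppose that $d<\infty$. For some $e$ the locus $e(M_x)=e$ in $\Rep_d(A)$ contains infinitely many orbits, each of dimension $d^2-e$. So this locus has dimension greater than $d^2-e$, and $\delta_A(d)\geq1$. Proposition \ref{rmu}b),c) gives $r_A(n)\geq\lfloor n/d\rfloor$.

\medskip

\noindent{\bf Upper bound.} Let $M$ be an $A_K$-module of dimension at most $n$. Let $K^s$ be a separable closure of $K$, and put $G=\Gal(K^s/K)$. Write $M_{K^s}=\bigoplus N_i^{\oplus m_i}$ with pairwise non-isomorphic indecomposable $N_i$. A finite dimensional division algebra over $K^s$ is a purely inseparable field extension, so the $N_i$ are absolutely indecomposable. The group $G$ permutes their isomorphism classes and preserves the multiplicities.

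By Lemma \ref{tsen}, $N_i$ has a model $P_i$ over $F_i=F(N_i)$, and $\trdeg F_i\leq1$. In dimensions less than $d$ there are finitely many orbits, each with a $k$-point. So $F_i=k$ if $\dim N_i<d$. Hence the compositum $L$ of the fields $F_i$ satisfies $\trdeg L\leq n/d$.

The field $L$ is finitely generated over $k$ and stable under $G$. It is therefore a finite Galois extension of $L_0=L^G\subset K$. By Lemma \ref{moduli}b) and the existence of $P_i$, an element of $G$ fixes the class of $N_i$ exactly when it is the identity on $F_i$. Let $Q_i$ be the module $(P_i)_{L_0F_i}$ with scalars restricted to $L_0$. Then $(Q_i)_{K^s}$ is the sum of the distinct conjugates of $N_i$, each taken once.

Take one index $i$ from each $G$-orbit. The $A_{L_0}$-module $\bigoplus Q_i^{\oplus m_i}$ becomes isomorphic to $M$ over $K^s$, and hence over $K$. Thus $\ed(M)\leq n/d$.
\end{proof}

\section{Finite dimensional algebras}

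\subsection{Triangular algebras}
Let $A_0$ be a finite dimensional algebra over an algebraically closed field. Write $A_0=S\oplus J$, where $S$ is a semisimple subalgebra and $J$ is the radical. One calls $A_0$ {\it triangular} if its quiver has no oriented cycles. Equivalently, the units $e_1,\dots,e_q$ of the simple factors of $S$ can be numbered so that $e_uJe_v=0$ for $u\geq v$.

\begin{defi}
An algebra over an algebraically closed field has triangular relations if it is a free product $A_0*_ST_S(W)$. Here $A_0=S\oplus J$ is triangular, $W$ is a finite dimensional $S$-bimodule, and $T_S(W)$ is its tensor algebra.
\end{defi}

A module over such an algebra is an $A_0$-module $V$ together with an arbitrary $S$-linear map $W\otimes_SV\to V$.

\begin{example}
Taking $W=0$ we get all triangular algebras, among them incidence algebras of finite posets and Beilinson algebras. If $Q$ is a finite quiver, and an ideal $I$ is generated by combinations of paths of length at least two in a subquiver without oriented cycles, then $kQ/I$ has triangular relations. This includes all path algebras.
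\end{example}

\begin{theo}\label{triangular}
Let $A$ be an algebra over any field $k$ such that $A_{\bar k}$ has triangular relations. Then there is a constant $C$ such that
$$\frac{r_A(m)}{m^2}\geq\frac{r_A(n)}{n^2}-Cm^{-1/4}\qquad\text{for all }\ 2\leq m\leq n.$$
In particular the limit $a_2(A)$ exists.
\end{theo}

\begin{proof}
The last assertion follows by taking the upper limit in $n$ and then the lower limit in $m$. By Proposition \ref{rmu}b) it is enough to prove the inequality for $\mu_A$, so we may assume that $k=\bar k$.

\medskip

\noindent{\bf Reduction to sequences of Jordan blocks.} We apply Part 2 to $B=A_0[z]$ and $B_0=S[z]$. The indecomposable $B_0$-modules are
$$E=S_v\otimes k[z]/(z-a)^l,$$
where $S_v$ is the simple $S$-module belonging to $e_v$, $a\in k$ and $l\geq1$. We regard them as $B$-modules on which $J$ acts by zero. Note that $\dim\End_{B_0}(E)=l\leq\dim E$.

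Let $\cS$ be the set of sequences $\bE$ of such modules in which the index $v$ is non-decreasing. For $\bE\in\cS$ put $V=\bigoplus E_i$ and
$$f(\bE)=\xi(\bE)+\dim\Hom_{B_0}(W\otimes_SV,V)-\dim\End_{B_0}(V).$$
In any $B$-module structure extending the $B_0$-structure on $V$, the radical $J$ maps $e_vV$ into $\bigoplus_{u<v}e_uV$. So every such structure is a point of $X(\bE)$. Therefore, for $n=|\bE|$, the fibre of
$$\Rep_n(A[z])\to\Rep_n(B_0)$$
over $V$ is $X(\bE)\times\Hom_{B_0}(W\otimes_SV,V)$. The preimage of the orbit of $V$ thus has dimension $n^2+f(\bE)$.

Up to isomorphism, only finitely many $B_0$-modules have a given characteristic polynomial of $z$, and these polynomials depend on $n$ parameters. Putting $\varphi(n)=\max\{f(\bE)\mid\bE\in\cS,\ |\bE|\leq n\}$ we obtain
\begin{equation}\label{muphi}
\varphi(n)\leq\mu_A(n)\leq\varphi(n)+n.
\end{equation}

\medskip

\noindent{\bf Removal of large blocks.} As generators of $B$ take $z$, a basis of $S$ and a basis of $J$. At a point of $X(\bE)$ only the elements of $J$ have nonzero blocks off the diagonal, and these blocks are $k[z]$-linear.

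Each $E_i$ is a sum of at most $\dim S$ cyclic $k[z]$-modules. Hence for every $k[z]$-module $U$ the spaces $\Hom_{k[z]}(E_i,U)$ and $\Hom_{k[z]}(U,E_i)$ have dimension at most $\dim S\cdot\dim U$. By Theorem \ref{deletion}b), deleting $E_i$ lowers $\xi(\bE)$ by at most $2\dim J\dim S\,|\bE|$. It lowers the second term of $f$ by at most $2\dim W\dim S\,|\bE|$, and it does not increase $\dim\End_{B_0}(V)$. So $f$ drops by at most $c_1|\bE|$, where $c_1=2\dim S\,(\dim J+\dim W)$.

For a real number $\ell\geq1$ let $\cS_\ell\subset\cS$ consist of the sequences all of whose terms have dimension at most $\ell$. Define $\varphi_\ell$ from $\cS_\ell$ as before. A sequence with $|\bE|\leq n$ has at most $n/\ell$ terms of dimension greater than $\ell$. Deleting them one at a time gives
\begin{equation}\label{truncate}
\varphi(n)-c_1n^2/\ell\leq\varphi_\ell(n)\leq\varphi(n).
\end{equation}

\medskip

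\noindent{\bf Averaging.} Clearly $f(\bE)\leq(\dim J+\dim W)|\bE|^2$. The last two terms of $f$ are sums over ordered pairs $(i,j)$. A pair survives in the random subset $I$ with probability $\theta^2$ if $i\neq j$, and with probability $\theta\geq\theta^2$ if $i=j$. Together with Corollary \ref{average}b) this gives
$$\bbE_\theta f(\bE_I)\geq\theta^2f(\bE)-\theta\sum_i\dim\End_{B_0}(E_i)\geq\theta^2f(\bE)-\theta|\bE|.$$
So Lemma \ref{sampling} applies to $\cS_\ell$ with $c=1+\dim J+\dim W$. Take $\ell=m^{1/4}$ and $\varepsilon=m^{-1/4}$. Using (\ref{truncate}) we find
$$\frac{\varphi(m)}{m^2}\geq\frac{\varphi_\ell(m)}{m^2}\geq\frac{\varphi(n)}{n^2}-(c_1+4c)m^{-1/4}.$$
By (\ref{muphi}) the same inequality, with a larger constant, holds for $\mu_A$.
\end{proof}

\subsection{Algebras with oriented cycles}

\begin{theo}\label{half}
For every finite dimensional algebra $A$ over any field,
$$\limsup_{n\to\infty}\frac{r_A(n)}{n^2}-\liminf_{n\to\infty}\frac{r_A(n)}{n^2}\leq\frac12.$$
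\end{theo}

\begin{proof}
Again we may assume that $k=\bar k$ and replace $r_A$ by $\mu_A$. Take $B=A[z]$ and $B_0=k$. A simple $B$-module is a simple $A$-module on which $z$ is a scalar, so it has dimension at most $\ell=\dim A$. Let $\cS$ be the set of all sequences of simple $B$-modules, and put
$$f(\bE)=\xi(\bE)-\tfrac12|\bE|^2.$$
The variance of $|\bE_I|$ is at most $\ell\theta|\bE|$. So by Corollary \ref{average}b) the hypotheses of Lemma \ref{sampling} hold for a suitable $c$. Taking $\varepsilon=m^{-1/3}$ in that lemma shows that $\varphi(n)/n^2$ converges.

Let $|\bE|=n$. Since $X(\bE)\subset\Rep_n(B)$, we have $\delta_A(n)\geq f(\bE)-n^2/2$. The scheme $X(\bE)$ is stable under the group of block unipotent upper triangular matrices, which has dimension at least $(n^2-\ell n)/2$. Hence its $\GL_n$-saturation has dimension at most $f(\bE)+n^2+\ell n/2$. Every module has a composition series, so finitely many of these saturations cover the modules with a given characteristic polynomial of $z$. It follows that
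$$\varphi(n)-n^2/2\leq\mu_A(n)\leq\varphi(n)+(1+\ell/2)n,$$
which implies the assertion.
\end{proof}

\section{Non-existence of the limit $a_2$}

\subsection{Algebras with prescribed modules}
From now on $k$ is an arbitrary field.

\begin{lemma}\label{product}
Let $2\leq n_1<n_2<\dots$ and $c\geq1$ be integers. For each $j$ let $R_j$ be an algebra generated by at most $cn_j^2$ elements. Then there exist an algebra $A$ with $c+3$ generators and surjections $\pi_j:A\to\Mat_{n_j}(R_j)$ with the following property. For every field $K\supset k$, every $A_K$-module is a finite direct sum of modules on each of which $A$ acts through one of the $\pi_j$.
\end{lemma}

\begin{proof}
By Thue's theorem ([Lo], Chapter 2) there is an infinite word $\tau_1\tau_2\dots$ in the letters $0,1$ which contains no cube, that is, no nonempty word repeated three times in a row.

We define elements $u,v,w,y_1,\dots,y_c$ of $\prod_j\Mat_{n_j}(R_j)$. In the $j$-th factor put
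$$u=\sum_{i<n_j}e_{i+1,i},\qquad v=\sum_{i<n_j}e_{i,i+1},\qquad w=\sum_{i\leq n_j}\tau_ie_{ii},$$
and choose $y_1,\dots,y_c$ so that their entries generate $R_j$. Let $A$ be the subalgebra generated by these elements, and let $\pi_j$ be the projections.

The element $e=1-uv$ equals $e_{11}$ in every factor, and $1-vu$ equals the last diagonal matrix unit. So $(1-vu)u^{n_j-1}e$ is $e_{n_j,1}$ in the $j$-th factor and zero in the others. Multiplying it on both sides by powers of $v$ we get all matrix units of the $j$-th factor. Using $y_1,\dots,y_c$ we see that $A$ contains the whole $j$-th factor. In particular $\pi_j$ is surjective, and the units $1_j$ of the factors are orthogonal central idempotents of $A$.

An $A_K$-module therefore decomposes as $\bigoplus_j1_jM\oplus M'$, with finitely many nonzero summands, where all $1_j$ annihilate $M'$. We must show that $M'=0$.

For $a,b\geq0$ the element $ev^au^be-\delta_{ab}e$ has finitely many nonzero components, so it acts by zero on $M'$. If $x\in eM'$ were nonzero, the vectors $u^bx$, $b\geq0$, would thus be linearly independent. Hence $eM'=0$. So $u$ is invertible on $M'$, with inverse $v$.

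For $i\geq0$ put $w_i^{(1)}=v^iwu^i$ and $w_i^{(0)}=v^i(1-w)u^i$. These are commuting diagonal idempotents. In the $j$-th factor the $l$-th entry of $w_i^{(\sigma)}$ equals $1$ exactly when $l+i\leq n_j$ and $\tau_{l+i}=\sigma$. Consequently
\begin{equation}\label{cube}
w_0^{(\sigma_0)}w_1^{(\sigma_1)}\cdots w_r^{(\sigma_r)}=0\quad\text{if the word }\sigma_0\dots\sigma_r\text{ is a cube}.
\end{equation}

On $M'$ we have $w_i^{(0)}+w_i^{(1)}=1$ and $w_i^{(\sigma)}u=uw_{i+1}^{(\sigma)}$. Hence $M'$ is the direct sum of the spaces
$$M'_{\boldsymbol\sigma}=\{x\in M'\mid w_i^{(\sigma_i)}x=x\text{ for all }i\},$$
indexed by infinite words $\boldsymbol\sigma=\sigma_0\sigma_1\dots$, and $u$ embeds $M'_{\sigma_0\sigma_1\dots}$ into $M'_{\sigma_1\sigma_2\dots}$. So the words with $M'_{\boldsymbol\sigma}\neq0$ form a finite set closed under the shift. If this set is nonempty, it contains a periodic word. A periodic word begins with a cube, contrary to (\ref{cube}).
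\end{proof}

\subsection{Families of simple modules}
The following proposition explains the constant $4$ in the main theorem: a larger ratio cannot be produced by families of simple modules.

\begin{prop}
Let $A$ be any algebra, and let $M$ be an absolutely simple $A_K$-module of dimension $n$. Then
$$\liminf_{m\to\infty}\frac{r_A(m)}{m^2}\geq\frac{p(M)-2}{4n^2}.$$
\end{prop}

\begin{proof}
We may assume that $p(M)>2$. Put $g=\dim\Ext^1(M,M)$, and let $x$ be the generic point of $Y_M$. As in the proof of Proposition \ref{rmu}a), $\trdeg k(x)\geq p(M)+n^2-1$. The tangent space of $\Rep_n(A)$ at $x$ is the space of Hochschild $1$-cocycles, of dimension $g+n^2-1$. So $g\geq p(M)$.

It suffices to prove that $\mu_A(2an)\geq(g-2)a^2$ for all $a\geq1$. For this we may replace $k$ by an algebraic closure of $K$. A choice of cocycles embeds the affine space $H=\Ext^1(M^{\oplus a},M^{\oplus a})$ into $\Rep_{2an}(A)$. Let $\omega$ be the generic point of $H$, and let $N$ be the corresponding extension. The socle of $N$ is the given submodule $M^{\oplus a}$. So, over an algebraically closed field, the points of $H$ which give modules isomorphic to $N$ form one orbit of $\GL_a\times\GL_a$.

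Thus $H\cap Y_N$, which is defined over $F(N)$, has dimension at most $2a^2$ at $\omega$. Hence $ga^2=\trdeg k(\omega)\leq p(N)+2a^2$. Now apply Proposition \ref{rmu}a).
\end{proof}

\subsection{The non-existence theorem}

\begin{theo}\label{main}
Let $k$ be any field, and let $\alpha,\beta$ be real numbers with $0<\alpha\leq\beta\leq4\alpha$. There exists a finitely generated $k$-algebra $A$ such that $A_{\bar k}$ is wild and
$$\liminf_{n\to\infty}\frac{r_A(n)}{n^2}=\alpha,\qquad\limsup_{n\to\infty}\frac{r_A(n)}{n^2}=\beta.$$
In particular the limit $a_2(A)$ need not exist, and when it exists it can be any positive real number.
\end{theo}

\begin{proof}
Put $\kappa=\frac43(\beta-\alpha)$ and $\eta=\frac13(4\alpha-\beta)$. These numbers are nonnegative, and
$$\kappa+\eta=\beta,\qquad\kappa/4+\eta=\alpha.$$
Choose a large integer $n_1$ and define
$$n_{j+1}=n_j^2,\qquad g_j=\lfloor\kappa(n_j^2-n_j^{3/2})\rfloor,\qquad h_j=\lfloor\eta(n_j^2-n_j^{3/2})\rfloor.$$
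Since $g_j^{2/3}=O(n_j^{4/3})$, we can take $n_1$ so large that for all $j$
\begin{equation}\label{choice}
3\leq g_j+h_j\leq\beta n_j^2,\qquad g_j/4+14g_j^{2/3}+h_j\leq\alpha n_j^2.
\end{equation}

Let $R_j$ be the free product of a polynomial algebra in $g_j$ variables and a free algebra on $h_j$ generators. Let $A$ be the algebra given by Lemma \ref{product} with $c=\lceil\beta\rceil$. Then $A_{\bar k}$ has as a quotient a matrix algebra over the wild algebra $\bar k[t_1,t_2,t_3]/(t_1,t_2,t_3)^2$. So $A_{\bar k}$ is wild.

By Morita equivalence, an $(R_j)_K$-module $N$ of dimension $m$ gives an $A_K$-module of dimension $mn_j$, with the same fields of definition. By Lemma \ref{product} every $A_K$-module is a direct sum of such modules. Note also that
$$\Rep_m(R_j)=C_{g_j}(m)\times\Mat_m^{h_j},\qquad \ed(N)\leq\dim\Rep_m(R_j).$$

\medskip

\noindent{\bf The upper limit.} Let $M$ be a module of dimension at most $n$. Write it as a sum of modules coming from $R_j$-modules of dimensions $m_j$, so that $\sum m_jn_j\leq n$. Then
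\begin{equation}\label{sum}
\ed(M)\leq\sum_j\dim\Rep_{m_j}(R_j).
\end{equation}
By (\ref{choice}) the right-hand side is at most $\sum(g_j+h_j)m_j^2\leq\beta\sum(m_jn_j)^2\leq\beta n^2$. So $r_A(n)\leq\beta n^2$.

The generic one-dimensional $R_j$-module has essential dimension $g_j+h_j$. Hence $r_A(n_j)\geq g_j+h_j$. Since $(g_j+h_j)/n_j^2\to\beta$, the upper limit equals $\beta$.

\medskip

\noindent{\bf The lower limit is at most $\alpha$.} Let $n=n_{i+1}-1$. Then only the indices $j\leq i$ occur in (\ref{sum}). Proposition \ref{commuting} and (\ref{choice}) give
$$\dim\Rep_{m_j}(R_j)\leq\alpha(m_jn_j)^2+g_jm_j\leq\alpha(m_jn_j)^2+\beta n_i\,m_jn_j.$$
Summing over $j$ we get $r_A(n)\leq\alpha n^2+\beta n_in$. Since $n_i/n\to0$ as $i\to\infty$, the lower limit is at most $\alpha$.

\medskip

\noindent{\bf The lower limit is at least $\alpha$.} Fix $j$. The $m\times m$ matrices supported in the upper right block of size $\lfloor m/2\rfloor\times\lceil m/2\rceil$ commute with each other. So $\Rep_m(R_j)$ contains a linear space of dimension $g_j\lfloor m^2/4\rfloor+h_jm^2$. Apply Lemma \ref{moduli}c) and Proposition \ref{edp} to its generic point. We obtain
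$$r_A(mn_j)\geq g_j\lfloor m^2/4\rfloor+(h_j-1)m^2.$$
The function $r_A$ is non-decreasing. Taking $m=\lfloor n/n_j\rfloor$ and letting $n\to\infty$ therefore gives
$$\liminf_{n\to\infty}\frac{r_A(n)}{n^2}\geq\frac{g_j/4+h_j-1}{n_j^2}.$$
The right-hand side tends to $\alpha$ as $j\to\infty$.
\end{proof}

\end{document}
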